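\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\sm}{\mathrm{sm}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
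\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\begin{document}

\title[Brauer groups and torsors via residues]{Brauer groups of smooth loci and torsors over Jacobians of plane curves via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartlieb and Pi proved that the smooth locus of a sufficiently ample linear system on a simply connected projective variety has Brauer group of order at most two. They also determined the torsors over the Jacobian of the universal smooth plane curve. We give short proofs of both theorems. In each case we take a residue along the discriminant and obtain a cyclic cover of a simply connected incidence variety, which is determined by its ramification.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We work over $\C$, and write $\Br(-)=H^2_{\textrm{\'et}}(-,\mathbb G_m)$.

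\subsection{Overview and main results}
Let $L$ be a very ample line bundle on a smooth projective variety $X$. Let $\Delta\subset|L|$ be the discriminant and $B=|L|_\sm$ its complement. The discriminant is the image of the projection
\[
\nu\colon\Sigma=\{(D,p)\in|L|\times X : p\in\Sing D\}\longrightarrow\Delta .
\]
Under the ampleness condition $(\dagger)$ of Hartlieb and Pi \cite{HP}, the members with two singular points give a prime divisor $\Sigma_2\subset\Sigma$. Their main theorem is the following.

\begin{thm}[{\cite[Theorems 0.1 and 1.5]{HP}}]\label{thm:base}
Suppose that $X$ is simply connected and that $L$ satisfies $(\dagger)$, or just the condition $(*)$ of Definition~\ref{def:star}. Then
\[
\Br(|L|_\sm)\simeq\begin{cases}\Z/2\Z&\text{if }[\Sigma_2]=0\text{ in }H^2(\Sigma,\Z/2\Z),\\ 0&\text{otherwise.}\end{cases}
\]
\end{thm}

Our proof is a computation with divisors on the smooth variety $\Sigma$. The residue of a Brauer class is a root of a rational function on $\Sigma$, and the divisor of that root, taken modulo integral divisors, must push forward to zero. The only nonzero candidate is $\frac12\Sigma_2$. The map $\nu$, and the fact that it has degree two on $\Sigma_2$, are used here as in \cite{HP}. What we dispense with is the homology of the singular strata and the Mayer--Vietoris argument. We also get a formula for $\Br(B)$ that assumes nothing about the binodal locus (Proposition~\ref{prop:formula}).

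The parity of $\Sigma_2$ can be read off from the adjunction formula. This gives the next result without the irreducibility of Severi varieties and without counting binodal curves.

\begin{thm}[{\cite[Theorem 0.2]{HP}}]\label{thm:plane}
For $d\geq3$, the group $\Br(|\cO_{\PP^2}(d)|_\sm)$ has order two if $d$ is even, and is trivial if $d$ is odd.
\end{thm}

Now let $\cC_B\to B$ be the universal smooth plane curve of degree $d$. Put $\cJ=\Pic^0_{\cC/B}$ and $\Sha(\cJ)=H^1_{\textrm{\'et}}(B,\cJ)$.

\begin{thm}[{\cite[Theorem 0.3]{HP}}]\label{thm:sha}
For $d\geq4$, the group $\Sha(\cJ)$ is cyclic of order $d$, with generator $[\Pic^1_{\cC/B}]$. For $d=3$, it is cyclic of order $6$.
\end{thm}

This is where the saving is largest. The proof in \cite[Sections 3--5]{HP} uses Theorem~\ref{thm:plane}, the Brauer and Picard groups of relative symmetric products, the N\'eron--Severi sheaf of $\cJ$, and the period of an Abel--Jacobi map. For cubics it adds a resolution of singularities and four test curves. We need none of these. We mark one point on the curve, so that a torsor becomes a Brauer class, and show that the residue of this class vanishes for $d\geq4$. The torsor then receives a map from the curve, which forces it to be some $\Pic^b_{\cC/B}$. For $d=3$ the residue has at most two possible values, and we exhibit a torsor of order two, as asked for in \cite[Remark 0.4]{HP}.

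No result of \cite{HP} is used in the proofs. We do not revisit the verification of $(\dagger)$ for K3 surfaces and cubic fourfolds given there.

\subsection{Related works}
The residue sequence of Lemma~\ref{lem:residue} goes back to Artin--Mumford \cite{AM} and Bloch--Ogus \cite{BO}. Ford \cite{Ford} studied Brauer groups of hypersurface complements through their ramification. The passage from torsors over a Jacobian to Brauer classes is due to Artin, Tate and Grothendieck; see \cite[\S4]{Gr}. Lemma~\ref{lem:franchetta} is the usual incidence argument for statements of Franchetta type, and the use of small loops in Lemma~\ref{lem:vanishing} is in the spirit of \cite[Lemma 1.5]{Nori}.

Ma \cite{Ma26} proved the analogue of Theorem~\ref{thm:sha} over $\mathcal M_g$, using the strong Franchetta theorem and homological stability for mapping class groups. See \cite{Ma24} for earlier results on pointed curves and Fermat curves. Di Lorenzo and Pirisi \cite{DLP} determined the Brauer group of the moduli stack of smooth plane curves. The $2$-torsion used in Section~\ref{sec:cubics} is a known feature of the cohomology of $\mathrm{SL}_2(\Z)$. In particular, Taelman \cite{Tae} attaches a canonical $E[2]$-torsor to every elliptic curve $E$.

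\section{Brauer groups of discriminant complements}\label{sec:base}

In this section we prove Theorem~\ref{thm:base}. Put $P=|L|\simeq\PP^N$ and $n=\dim X$. Since $L$ is very ample, being singular at a given point imposes $n+1$ independent conditions. Hence $\Sigma$ is a projective bundle over $X$, of dimension $N-1$. Let $R\subset\Sigma$ be the set of pairs $(D,p)$ such that $D$ has a singular point other than $p$.

\begin{defn}\label{def:star}
A very ample line bundle $L$ satisfies $(*)$ if $\overline R\neq\Sigma$, if $\overline R$ has exactly one component $\Sigma_2$ of codimension one, and if $D$ has exactly two singular points for general $(D,p)\in\Sigma_2$.
\end{defn}

In this case $\nu$ is generically injective, hence birational, and $\Delta$ is an irreducible hypersurface.

\begin{rmk}
Condition $(\dagger)$ of \cite[Definition 1.2]{HP} asks the following of a very ample $L$. The general member of $\Delta$ has one singular point. The locus $\Delta_\infty$ of members with infinitely many singular points has codimension at least $n+1$ in $\Delta$. The locus of members with more than one singular point has a unique component of codimension one in $\Delta$. Its general member has two singular points, and the family of these singular points is irreducible, with closure $\Sigma_2$ (written $\overline{\Sigma_2}$ there).

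This implies $(*)$. Indeed, $\nu^{-1}(\Delta_\infty)$ has codimension at least two and $\nu$ has finite fibers elsewhere, so $\Sigma_2$ is the only divisor in $\overline R$.
\end{rmk}

The next lemma is standard \cite{AM,BO}; we include the proof for completeness. We write $Z^1(\Delta)$ for the group of Weil divisors on $\Delta$.

\begin{lem}\label{lem:residue}
If $B$ is the complement of an irreducible hypersurface $\Delta$ in $P=\PP^N$, the residue map identifies $\Br(B)$ with the kernel of
\[
\dv\colon\C(\Delta)^*\otimes\QZ\longrightarrow Z^1(\Delta)\otimes\QZ .
\]
\end{lem}

\begin{proof}
Take coefficients in $\Z/m\Z\simeq\mu_m$, and let $Z\subset\Delta$ be a reduced divisor containing $\Sing\Delta$. We have $H^2(P\setminus Z)=H^2(P)$. Since $H^3(P)=0$, the group $H^3(P\setminus Z)$ embeds in $H^4_Z(P)$, the free $\Z/m\Z$-module on the components of $Z$. The Gysin sequence of $\Delta\setminus Z\subset P\setminus Z$ therefore reads
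\[
H^2(P)\to H^2(B)\to H^1(\Delta\setminus Z)\to H^4_Z(P).
\]
The first arrow has image $\Pic(B)/m$, so its cokernel is $\Br(B)[m]$. The last arrow sends the Kummer class of a unit $f$ to $\pm\dv f$. Now take the limit over $Z$ and $m$.
\end{proof}

\begin{prop}\label{prop:formula}
If $X$ is simply connected and $\nu$ is birational, then
\[
\Br(B)\simeq\{E\in\Div(\Sigma)\otimes\QZ \;:\; \nu_*E=0,\ \ [E]=0\text{ in }\Pic(\Sigma)\otimes\QZ\}.
\]
\end{prop}

\begin{proof}
The variety $\Sigma$ is simply connected, so $\Pic(\Sigma)$ is torsion free. Hence
\[
0\to\C(\Sigma)^*\otimes\QZ\to\Div(\Sigma)\otimes\QZ\to\Pic(\Sigma)\otimes\QZ
\]
is exact. As $\C(\Sigma)=\C(\Delta)$ and $\dv_\Delta=\nu_*\dv_\Sigma$, Lemma~\ref{lem:residue} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Let $E\neq\Sigma_2$ be a prime divisor of $\Sigma$. A general point of $E$ is not in $R$, so it is alone in its fiber. Thus $E$ maps birationally to its image, and no other prime divisor has that image. The general fiber over $\nu(\Sigma_2)$ has two points, and by what was just said both lie in $\Sigma_2$. So $\nu_*\Sigma_2=2\,\nu(\Sigma_2)$, and the kernel of $\nu_*$ on $\Div(\Sigma)\otimes\QZ$ is $\{0,\frac12\Sigma_2\}$.

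The class of $\frac12\Sigma_2$ vanishes in $\Pic(\Sigma)\otimes\QZ$ if and only if $[\Sigma_2]\in2\Pic(\Sigma)$. By the Kummer sequence, this means that $[\Sigma_2]=0$ in $H^2(\Sigma,\Z/2\Z)$. Proposition~\ref{prop:formula} finishes the proof.
\end{proof}

\section{Plane curves}\label{sec:plane}

To deduce Theorem~\ref{thm:plane} we need the class of $\Sigma_2$ modulo two. Let $H$ be the hyperplane class of $P$. We use the same notation for classes on $P$ or $X$ and their pull-backs to $\Sigma$. Recall that if $p$ is an ordinary node of $D$, then $\nu$ is an immersion at $(D,p)$, and the resulting branch of $\Delta$ is tangent to the hyperplane of divisors through $p$ \cite[\S2.1]{Voisin}.

\begin{lem}\label{lem:parity}
Assume $(*)$, and that both singular points of $D$ are ordinary nodes for general $(D,p)\in\Sigma_2$. Then
\[
[\Sigma_2]\equiv(\deg\Delta+n+1)H+(n+1)L\pmod{2\Pic(\Sigma)}.
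\]
\end{lem}

\begin{proof}
The map $\nu$ contracts no divisor, so it is the normalization of $\Delta$ outside codimension two. If $\mathfrak c$ denotes the conductor divisor, adjunction gives $K_\Sigma+\mathfrak c\sim(\deg\Delta-N-1)H$.

The multiplicity of $\mathfrak c$ along a prime divisor $E$ is computed on a general plane section of $\Delta$, at a point of $\nu(E)$. If $E\neq\Sigma_2$, this plane curve germ has one branch. The multiplicity is then twice its $\delta$-invariant \cite[Chapter IV, nos.~11--12]{Serre}. If $E=\Sigma_2$, the germ has two smooth branches with distinct tangents, and the multiplicity is one. Hence $\mathfrak c\equiv\Sigma_2$ modulo two.

Finally, $\Sigma\subset P\times X$ is the zero scheme of a regular section of $\cO(1)\boxtimes J^1L$, where $J^1L$ is the bundle of first jets. This bundle has first Chern class $(n+1)(H+L)+K_X$. So $K_\Sigma=(n-N)H+(n+1)L+2K_X$, and the formula follows.
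\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $s\neq t$ be points of $\PP^2$, and let $\ell'$ be a line through $s$ that misses $t$. The multiples of $\ell'^2$ of degree $d\geq3$ realize every first jet at $t$. So being singular at both points imposes six independent conditions, and the triples $(C,s,t)$ with $s\neq t$ in $\Sing C$ form an irreducible variety of dimension $N-2$. Its image in $\Sigma$ is $R$.

For a general such triple, $C$ has nodes at $s,t$ and is smooth elsewhere. To see this, let $\ell$ be the line through $s,t$ and let $Q$ be a smooth conic through them. For $d=3$, take $C=\ell Q$. For $d\geq4$, apply Bertini's theorem to the forms of degree $d$ in the ideal $(\ell,Q)^2$, whose base locus is $\{s,t\}$. Thus $(*)$ and the hypothesis of Lemma~\ref{lem:parity} hold.

With $h$ the class of a line, $\Pic(\Sigma)=\Z H\oplus\Z h$ and $\deg\Delta=3(d-1)^2$. Lemma~\ref{lem:parity} gives $[\Sigma_2]\equiv d(H+h)$, and we conclude by Theorem~\ref{thm:base}.
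\end{proof}

\begin{rmk}
For a smooth hypersurface of degree $e$ with $L=\cO(1)$, we have $\Sigma\simeq X$, $H=(e-1)L$ and $\deg\Delta=e(e-1)^n$. The right-hand side in Lemma~\ref{lem:parity} is then even for quartic surfaces and odd for cubic fourfolds. This agrees with the classes $80L$ and $75L$ in \cite[Sections 6 and 7]{HP}.
\end{rmk}

\section{Torsors over Jacobians of plane curves}\label{sec:torsors}

Here we prove Theorem~\ref{thm:sha} for $d\geq4$. Let $P=|\cO_{\PP^2}(d)|$ with $d\geq3$, and let $\cC\to P$ be the universal curve. We use two standard facts.

\begin{enumerate}
\item[(a)] \emph{Purity} \cite[\S\S3.5, 3.7]{CTS}. The Brauer group of a smooth variety $V$ injects into that of any dense open subset, and is unchanged by removing a closed subset of codimension at least two. For a smooth divisor $D\subset V$ there is an exact sequence
\[
0\to\Br(V)\to\Br(V\setminus D)\to H^1(D,\QZ),
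\]
compatible with pull-back along morphisms transverse to $D$.
\item[(b)] \emph{Weil's extension theorem} \cite[\S8.4]{BLR}. A rational section of an abelian scheme over a smooth variety is defined everywhere. By \'etale descent, the same holds for torsors.
\end{enumerate}

Passing through three distinct points $s,p,q$ imposes independent conditions on curves of degree $d$, even if the curve is required to be singular at $s$. Indeed, a product of lines can be double at $s$, contain $p$ and miss $q$. The corresponding incidence varieties, with at most three distinct marked points, are therefore projective bundles over the complement of the diagonals in $(\PP^2)^k$. Since the diagonals have codimension two, these varieties are simply connected and have trivial Brauer group. Their Picard groups are generated by the hyperplane classes of $P$ and of the $k$ planes.

\subsection{Marking a point}
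Let $K=\C(P)$ and let $C_K$ be the generic curve.

\begin{lem}\label{lem:franchetta}
Every $K$-morphism $C_K\times C_K\to\Pic_{C_K/K}$ has the form $(p,q)\mapsto\cO(a)\otimes\cO(bp+cq)$ with $a,b,c\in\Z$.
\end{lem}

\begin{proof}
Let $F$ be the function field of $C_K\times C_K$. The curve $C_F$ has two tautological rational points $p,q$, so the morphism is given by a line bundle on $C_F$. Now $C_F\setminus\{p,q\}$ is the generic fiber of the map that forgets the last point on the variety of curves with three distinct marked points. Of the four generators of the Picard group of that variety, only the last can be nontrivial on this fiber. So $\Pic(C_F)$ is generated by $\cO(1)$, $p$ and $q$.
\end{proof}

\begin{cor}\label{cor:kernel}
We have $\cJ(B)=0$, and $[\Pic^1_{\cC/B}]$ has order $d$. This class generates the kernel of the pull-back $\Sha(\cJ)\to H^1(\cC_B,\cJ)$.
\end{cor}

\begin{proof}
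Since $C_K$ has positive genus, $p\mapsto\cO(bp)$ is constant only for $b=0$. Applying Lemma~\ref{lem:franchetta} to constant morphisms gives $\Pic_{C_K/K}(K)=\Z\cdot\cO(1)$. This proves the first two claims.

A torsor $T$ lies in the kernel if and only if there is a $B$-morphism $\varphi\colon\cC_B\to T$. The Abel--Jacobi map is such a morphism for $\Pic^1_{\cC/B}$. Conversely, given $\varphi$, apply Lemma~\ref{lem:franchetta} to $\varphi(p)-\varphi(q)$. Setting $p=q$ shows that $c=-b$ and $a=0$, so
\[
\varphi(p)-\varphi(q)=\cO(bp-bq).
\]
Thus $\varphi(p)-\cO(bp)$ is independent of $p$. It defines a $K$-point of the torsor with class $[T]-b[\Pic^1_{\cC/B}]$, and this torsor is trivial by (b).
\end{proof}

\subsection{Taking the residue}
Let $S$ be the variety of pairs $(C,p)$ with $p$ a smooth point of $C$, and put $Y=S\times_PS$. Both are smooth over $P$. The projection
\[
g\colon Y\to S,\qquad(C,p,q)\mapsto(C,p),
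\]
has the diagonal as a section, which we call $\sigma$. Subscripts denote base change; for instance $S_B=\cC_B$.

Let $\Delta^\circ\subset\Delta$ be the dense open set of curves whose only singularity is one node. It is smooth, its members are integral, and $\nu$ is an isomorphism over it. The complement of $P^\circ=B\cup\Delta^\circ$ in $P$ has codimension at least two. Define
\[
G=\ker\bigl(\sigma^*\colon H^1(Y_{\Delta^\circ},\QZ)\to H^1(S_{\Delta^\circ},\QZ)\bigr).
\]
This is the group of characters of $\pi_1(Y_{\Delta^\circ})$ that vanish on loops in the section.

\begin{lem}\label{lem:embedding}
The group $H^1(\cC_B,\cJ)$ embeds in $G$.
\end{lem}

\begin{proof}
Over $B$, the map $g$ is a smooth proper family of curves with a section. Hence $R^1g_*\mathbb G_m=\cJ\oplus\Z$ on $S_B$. In the Leray spectral sequence for $\mathbb G_m$, the section kills all differentials into the bottom row and splits off $\Br(S_B)$. We obtain an injection
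\[
H^1(S_B,\cJ)\hookrightarrow\ker\bigl(\sigma^*\colon\Br(Y_B)\to\Br(S_B)\bigr).
\]
By (a), the residue along $Y_{\Delta^\circ}\subset Y_{P^\circ}$ maps the right-hand side to $G$, with kernel contained in $\Br(Y_{P^\circ})$.

It remains to see that $\Br(Y_{P^\circ})=0$. The complement of the diagonal in $Y_{P^\circ}$ is open in the variety of curves with two distinct marked points, whose Brauer group is trivial. The points left out are those with $C\notin P^\circ$, and those with $C\in\Delta^\circ$ and $p$ or $q$ at the node. Both loci have codimension at least two, so (a) applies.
\end{proof}

\begin{lem}\label{lem:vanishing}
If $d\geq4$, then $G=0$.
\end{lem}

\begin{proof}
Let $U\subset\Sigma$ be the open set where the curve is integral, and view $\Delta^\circ$ as an open subset of $U$. Then $g\colon Y_U\to S_U$ is a smooth morphism of smooth varieties, with irreducible fibers and a section.

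We first show that $Y_U$ is simply connected. Let $I$ be the variety of tuples $(C,s,p,q)$, where $s,p,q$ are distinct points of $C$ and $s\in\Sing C$. We have seen that $I$ is simply connected, and the fibers of $I\to\Sigma$ have dimension two. The complement of the diagonal in $Y_U$ is obtained from $I$ by removing two loci, and it suffices to check that each has codimension at least two.
\begin{itemize}
\item \emph{The curve is not integral.} For $a+b=d$ with $a,b\geq1$, the sums of a curve of degree $a$ and a curve of degree $b$ form an irreducible family of dimension $N-ab\leq N-d+1$. Its general member has finitely many singular points, and every member has a singular locus of dimension at most one. So its preimage in $\Sigma$ also has dimension at most $N-d+1$. The codimension is thus at least $d-2\geq2$.
\item \emph{The curve is integral, and singular at $p$ or $q$.} Then $(C,s)$ lies outside $\Delta^\circ$, and one marked point is confined to the finite set $\Sing C$. Each of these conditions lowers the dimension by at least one.
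\end{itemize}

It follows that $\pi_1(Y_{\Delta^\circ})$ is normally generated by small loops around the prime divisors of $Y_U$ contained in $Y_U\setminus Y_{\Delta^\circ}$. As $g$ is smooth with irreducible fibers, each such divisor is the full preimage of a prime divisor of $S_U$. The section meets it transversally at a general point of the latter, so the small loop can be taken inside the section. Every element of $G$ vanishes on these loops, and is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sha} for $d\geq4$]
By Lemmas~\ref{lem:embedding} and~\ref{lem:vanishing}, we have $H^1(\cC_B,\cJ)=0$. Now apply Corollary~\ref{cor:kernel}.
\end{proof}

\section{Plane cubic curves}\label{sec:cubics}

We finish with the case $d=3$, keeping the notation of Section~\ref{sec:torsors}.

\begin{lem}\label{lem:cubic-upper}
The group $G$ has order at most two.
\end{lem}

\begin{proof}
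The irreducible nodal cubics form one orbit of $\mathrm{PGL}_3(\C)$. So $Y_{\Delta^\circ}\to S_{\Delta^\circ}$ is a topological fiber bundle with fiber $\C^*$, and it has a section. An element $\chi\in G$ is thus determined by its value on a generator $\gamma$ of the fundamental group of the fiber. Consider the loop in $S_{\Delta^\circ}$ given by
\[
C_t\colon\ y^2z=x^3+tx^2z,\qquad p=(0:1:0),\qquad|t|=1 .
\]
It exchanges the two branches at the node, which are the two ends of the fiber. Hence it conjugates $\gamma$ to $\gamma^{-1}$, and $2\chi(\gamma)=0$.
\end{proof}

\begin{lem}\label{lem:cubic-lower}
The group $\Sha(\cJ)$ has an element of order two.
\end{lem}

\begin{proof}
Since $\cJ(B)=0$, the map $H^1(B,\cJ[2])\to\Sha(\cJ)$ is injective. So we need a nontrivial $\cJ[2]$-torsor. The monodromy $\pi_1(B)\to\mathrm{SL}_2(\Z)$ is surjective, as it already is for the Weierstrass cubics. It therefore suffices to find an affine action of $\mathrm{SL}_2(\Z)$ on $(\Z/2\Z)^2$ that has the standard linear part and no common fixed point.

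The group $\mathrm{PSL}_2(\Z)$ is the free product of the cyclic groups of orders two and three generated by
\[
\alpha=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\beta=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.
\]
Let $\alpha$ act by the involution $v\mapsto\alpha v+(1,1)$, and let $\beta$ act linearly. The only fixed point of $\beta$ is $0$, and $\alpha$ moves it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sha} for $d=3$]
By Corollary~\ref{cor:kernel} and Lemmas~\ref{lem:embedding} and~\ref{lem:cubic-upper}, the class $[\Pic^1_{\cC/B}]$ generates a subgroup of order three and index at most two. Together with Lemma~\ref{lem:cubic-lower}, this gives $\Sha(\cJ)\simeq\Z/6\Z$.
\end{proof}

\end{document}
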